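\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Liouville theorems for singular $p$-Laplace equations]
{Liouville theorems for stable solutions of singular
$p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $N\geq 2$, $p>1$ and $q>p-1$ for which the equation
$-\Delta_pu=|u|^{q-1}u$ has a nontrivial stable solution in $\R^N$.
The Liouville theorem of Farina ($p=2$) and of Damascelli, Farina,
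Sciunzi and Valdinoci ($p>2$) remains true for $p>3/2$, up to the
Joseph--Lundgren exponent, and extends to solutions of finite Morse
index. For $1<p\leq 3/2$ it fails for every $N\geq2$ and every $q$.
\end{abstract}
\maketitle


\section{Introduction}
In 2007, Farina~\cite{farina} considered the Lane--Emden equation
\[
-\Delta u=|u|^{q-1}u\qquad\text{in $\R^N$}\,,\qquad q>1\,,
\]
with no assumption on the sign or on the growth of $u$. He showed that
a nontrivial stable solution exists exactly when $q$ is not smaller
than the exponent of Joseph and Lundgren~\cite{jl}. Below this
exponent, solutions of finite Morse index are also trivial, unless
$q=\frac{N+2}{N-2}$. Bounded solutions of finite index had been treated
before, in the subcritical case, by Bahri and Lions~\cite{bl}.

This paper is about the same question for the quasilinear equation
\begin{equation}
\label{eq:main}
-\Delta_pu=-\dvg\bigl(|\nabla u|^{p-2}\nabla u\bigr)=|u|^{q-1}u\,.
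\end{equation}
We always assume that
\[
N\geq 2\,,\qquad p>1\,,\qquad q>p-1\,.
\]
A \emph{solution} in an open set $\Omega\subseteq\R^N$ is a weak
solution of class $C^1(\Omega)$. We put $p^*=\frac{Np}{N-p}$ if $p<N$
and $p^*=+\infty$ otherwise. The Joseph--Lundgren exponent
of~\eqref{eq:main} is
\[
q_c=
\begin{cases}
+\infty&\text{if $N\leq p+\frac{4p}{p-1}$}\,,\\[1ex]
p-1+\dfrac{p^2}{N-p-2-2\sqrt{\frac{N-1}{p-1}}}
&\text{if $N>p+\frac{4p}{p-1}$}\,.
\end{cases}
\]
For $p>2$, Damascelli, Farina, Sciunzi and Valdinoci~\cite{dfsv} proved
in 2009 that stable solutions in $\R^N$ vanish when $q<q_c$. They also
obtained results on solutions which are stable outside a compact set.
Sharp thresholds for the latter class are the subject of a recent
preprint by Le~\cite{le}, and anisotropic operators with $p\geq2$ are
considered in~\cite{lwy}. For all $p$, nonnegative solutions with
$q<p^*-1$ are trivial even without stability, by Serrin and
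Zou~\cite{sz}. As far as we know, the Liouville problem for general
stable solutions has remained open in the singular range $1<p<2$.

Two obstacles appear in this range. Farina's method leads to an
inequality of the form
\begin{equation}
\label{eq:farina}
\int|u|^{q+\gamma}\eta^2\,dx\leq
C\int|u|^{\gamma+1}|\nabla u|^{p-2}|\nabla\eta|^2\,dx\,,
\end{equation}
where $\eta$ is a cut-off function. When $p\geq2$, the right hand side
is handled by Young's inequality. When $p<2$, it is not even clear that
it is finite. Damascelli and Sciunzi~\cite{ds} proved that
$|\nabla u|^{-\sigma}$ is locally integrable for $\sigma<p-1$ in the
region where the right hand side of the equation does not vanish. This
allows $\sigma=2-p$ if $p>3/2$, but the estimate degenerates near the
nodal set. We shall measure this degeneration and see that the factor
$|u|^{\gamma+1}$ makes up for it.

The second obstacle is that such an estimate is uniform only on balls
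whose radius is adapted to the local size of $u$, and $u$ may have very
different sizes on the support of $\eta$. To add up the local
contributions we use a Lipschitz scale function, in the spirit of the
doubling lemma of Pol\'a\v{c}ik, Quittner and Souplet~\cite{pqs}.

The restriction $p>3/2$ turns out to be necessary. For $p\leq3/2$,
every variation of finite weighted energy vanishes on the hyperplanes
where a one-dimensional solution attains its extrema, and this makes
such a solution stable.

Let us now fix the notion of stability. Set $\Psi(\xi)=|\xi|^p/p$, so
that
\[
\Psi''(\zeta)[\xi]^2=|\zeta|^{p-2}|\xi|^2
+(p-2)|\zeta|^{p-4}(\zeta\cdot\xi)^2\qquad\text{for $\zeta\neq0$}\,.
\]
If $p\geq2$, this extends by continuity to $\zeta=0$. If $p<2$, we use
the lower semicontinuous extension, as in~\cite{cdv}:
$\Psi''(0)[0]^2=0$, and $\Psi''(0)[\xi]^2=+\infty$ for $\xi\neq0$.
Given a solution $u$ in $\Omega$, let $X_u$ be the linear space of the
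Lipschitz functions $v$ with compact support in $\Omega$ such that
$\Psi''(\nabla u)[\nabla v]^2\in L^1(\Omega)$. For $v\in X_u$ let
\[
Q_u(v)=\int_\Omega\Psi''(\nabla u)[\nabla v]^2\,dx
-q\int_{\{u\neq0\}}|u|^{q-1}v^2\,dx\ \in[-\infty,+\infty)\,.
\]
The \emph{Morse index} of $u$ is the supremum of the dimensions of the
subspaces $V\subseteq X_u$ with $Q_u<0$ on $V\setminus\{0\}$. The
solution is \emph{stable} if $Q_u\geq0$ on $X_u$. It is \emph{stable
outside a compact set} if its restriction to $\Omega\setminus K$ is
stable for some compact $K$.

The main result answers the question for every $p$.

\begin{thm}
\label{thm:stable}
Equation~\eqref{eq:main} has a stable solution $u\not\equiv0$ in $\R^N$
if and only if
\[
p\leq\frac32\qquad\text{or}\qquad q\geq q_c\,.
\]
\end{thm}

For $p\leq3/2$ our examples are true local minimizers, so their
stability does not depend on a convention about the second variation.
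For a bounded open set $\Omega$, write
\[
f_\Omega(u)=\int_\Omega\Bigl(\frac{|\nabla u|^p}{p}
-\frac{|u|^{q+1}}{q+1}\Bigr)\,dx\,.
\]

\begin{thm}
\label{thm:periodic}
Let $1<p\leq3/2$. There is a nonconstant periodic function $U$ such
that $u(x)=U(x_1)$ is a stable solution of~\eqref{eq:main} in $\R^N$.

Moreover, for each bounded open set $\Omega$ there is $\delta>0$ such
that $f_\Omega(u+v)>f_\Omega(u)$ whenever $v$ is Lipschitz, vanishes
outside $\Omega$ and satisfies $0<\|v\|_{W^{1,\infty}}\leq\delta$.
\end{thm}

For $p>3/2$ we can also treat solutions of positive Morse index.

\begin{thm}
\label{thm:index}
Let $p>3/2$ and let $u$ be a solution of~\eqref{eq:main} in $\R^N$.
\begin{itemize}
\item[$(a)$]
If $q<p^*-1$ and $u$ is stable outside a compact set, then $u\equiv0$.
\item[$(b)$]
If $q<q_c$ and $u$ has finite Morse index, then $u\in L^{q+1}(\R^N)$
and $\nabla u\in L^p(\R^N)$. If in addition $q\neq p^*-1$, then
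$u\equiv0$.
\end{itemize}
\end{thm}

\begin{rem}
The proofs cover $p\geq2$ at no extra cost, but we claim novelty only
for $p<2$. The examples for $q\geq q_c$ are the familiar radial
solutions (see~\cite{jl,farina,dfsv}); a short proof valid for all $p$
is included for completeness.
\end{rem}

\begin{rem}
For $p<2$, stability is often defined by testing with all
$v\in W^{1,2}_0$ of finite weighted energy (see~\cite{cms,cdv}). Our
space $X_u$ is smaller, which makes the nonexistence statements
stronger. The periodic solution is stable also with respect to
compactly supported functions of the larger class, by
Proposition~\ref{prop:periodic}.
\end{rem}

\begin{rem}
Two points are not decided here. For $3/2<p<2$ and $q\geq p^*-1$, we do
not know whether stability outside a compact set suffices in
Theorem~\ref{thm:index}$(b)$. For $p\leq3/2$, we do not describe all
stable solutions; in particular, the periodic examples change sign.
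\end{rem}

Section~\ref{sect:estimates} states three estimates on which the
nonexistence results rest. They are proved in
Section~\ref{sect:proofest}, after the preparatory
Sections~\ref{sect:aux} and~\ref{sect:scale}.
Theorems~\ref{thm:stable}, \ref{thm:periodic} and~\ref{thm:index} are
proved in Section~\ref{sect:proofs}.


\section{Universal estimates}
\label{sect:estimates}
We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Put
\[
\alpha=\frac{p}{q-p+1}\,,\qquad\text{so that}\qquad
\alpha q=\alpha(p-1)+p\,.
\]
If $u$ is a solution in $B_r(x)$, then
\[
u_{x,r}(z)=r^\alpha u(x+rz)
\]
is a solution in $B_1$, and it is stable if $u$ is. Let $\gamma_+$ be
the larger root of
\[
P(\gamma)=(p-1)(\gamma+1)^2-4q\gamma\,,
\]
and let $\gamma_0=N/\alpha-q$. Negative powers of $0$ are understood as
$+\infty$.

The first estimate controls the singular weight up to the nodal set. It
does not require stability.

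\begin{thm}
\label{thm:weight}
Let $p>3/2$. There is $C=C(N,p,q)$ such that every solution $u$ in
$B_1$ with $|u|\leq1$ satisfies
\[
\int_{B_{1/2}\cap\{u\neq0\}}|u|^{\frac{2q}{p-1}}\,|\nabla u|^{p-2}\,dx
\leq C\,.
\]
\end{thm}

The second one is a local form of the Liouville theorem.

\begin{thm}
\label{thm:universal}
Let $p>3/2$ and $q<q_c$. There is $C=C(N,p,q)$ such that every stable
solution $u$ in a ball $B_R(x)$ satisfies
\[
|u(x)|\leq CR^{-\alpha}\,,\qquad|\nabla u(x)|\leq CR^{-\alpha-1}\,.
\]
\end{thm}

The third one improves the integrability at infinity. Its proof uses
only test functions which are functions of $u$, as in~\cite{cs}, and
therefore works for every $p>1$.

\begin{thm}
\label{thm:integrability}
Let $u$ be a solution in $\R^N$ with finite Morse index. Assume that
$u(x)\to0$ as $|x|\to\infty$ and that $u\in L^{q+\gamma}(\R^N)$ for
some $\gamma\in[1,\gamma_+)$.

Then $u\in L^{q+1}(\R^N)$.
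\end{thm}


\section{Some preliminary results}
\label{sect:aux}
From now on we abbreviate $w=|\nabla u|$. In
Sections~\ref{sect:aux}--\ref{sect:proofest}, the letters $C$ and $c$
denote positive constants depending only on $N$, $p$, $q$ and on the
auxiliary exponents involved.

\begin{lem}
\label{lem:exponents}
The following facts hold:
\begin{itemize}
\item[$(a)$]
$\gamma_+>\frac{2q}{p-1}-1>1$, and $P<0$ on $[1,\gamma_+)$;
\item[$(b)$]
$q<p^*-1$ if and only if $\gamma_0<1$;
\item[$(c)$]
$q<q_c$ if and only if $\gamma_0<\gamma_+$.
\end{itemize}
\end{lem}
\begin{proof}
We have $P(1)=4(p-1-q)<0$, and the mean of the two roots of $P$ is
$\frac{2q}{p-1}-1$. This gives $(a)$. The inequality $\gamma_0<1$ means
$N(q+1-p)<p(q+1)$, which gives $(b)$.

To prove $(c)$, let $D=\alpha(\gamma_0-1)=N-p-p\alpha$ and
$s=\sqrt{(N-1)/(p-1)}$. Since
$P(\gamma)=(p-1)(\gamma-1)^2-4p\gamma/\alpha$, we have
\[
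\alpha^2P(\gamma_0)=(p-1)D^2-4p(D+\alpha)=(p-1)\bigl[(D-2)^2-4s^2\bigr]\,.
\]
Now $\gamma_0\geq\gamma_+$ holds exactly when $D>0$ and
$P(\gamma_0)\geq0$. As $D>0$ forces $s>1$, this is equivalent to
$D\geq2+2s$, that is, to
\[
\frac{p^2}{q-p+1}\leq N-p-2-2s=(s+1)\bigl[(p-1)s-(p+1)\bigr]\,.
\]
The right hand side is positive exactly when $N>p+\frac{4p}{p-1}$.
Hence the last inequality is equivalent to $q\geq q_c$.
\end{proof}

The next statement is the interior regularity theorem of
DiBenedetto~\cite{dibenedetto} and Tolksdorf~\cite{tolksdorf}, followed
by the classical theory of uniformly elliptic equations.

\begin{thm}
\label{thm:reg}
Every solution is locally of class $C^{1,\theta}$ for some $\theta>0$,
and of class $C^\infty$ in the open set $\{u\neq0,\ w>0\}$. If $u$ is a
solution in $B_1$ with $|u|\leq1$, then $w\leq C$ in $B_{3/4}$.
\end{thm}

We need the weighted Hessian estimate of Damascelli and
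Sciunzi~\cite{ds}, in a form which shows the dependence on the cut-off
function.

\begin{lem}
\label{lem:hessian}
Let $1<p<2$ and $0<\beta<1$. Let $u$ be a solution and let $\psi$ be a
Lipschitz function with compact support in $\{u>0\}$. Then
\[
\int_{\{w>0\}}w^{p-2-\beta}|D^2u|^2\psi^2\,dx\leq
C\int_{\{u>0\}}\bigl(w^{p-\beta}|\nabla\psi|^2
+u^{q-1}w^{2-\beta}\psi^2\bigr)\,dx\,.
\]
\end{lem}
\begin{proof}
In $\{u>0,\ w>0\}$ each derivative $u_i=\partial_iu$ satisfies
\[
-\dvg\bigl(\Psi''(\nabla u)\nabla u_i\bigr)=qu^{q-1}u_i\,,
\]
and there
$(p-1)w^{p-2}|\xi|^2\leq\Psi''(\nabla u)[\xi]^2\leq w^{p-2}|\xi|^2$.
For $\eps>0$ let $T(s)=\sgn(s)\,(|s|^{1-\beta}-\eps^{1-\beta})^+$. The
function $T(u_i)\psi^2$ is Lipschitz with compact support in
$\{u>0,\ w>0\}$, so we may test with it. For $|s|>\eps$ we have
$T'(s)=(1-\beta)|s|^{-\beta}$ and
$T(s)^2/T'(s)\leq|s|^{2-\beta}/(1-\beta)$. Young's inequality in the
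mixed term gives
\begin{multline*}
\frac12\int T'(u_i)\,\Psi''(\nabla u)[\nabla u_i]^2\,\psi^2\,dx\\
\leq\frac{2}{1-\beta}\int w^{p-\beta}|\nabla\psi|^2\,dx
+q\int_{\{u>0\}}u^{q-1}w^{2-\beta}\psi^2\,dx\,.
\end{multline*}
Let $\eps\to0$ and sum over $i$. The assertion follows, because
$|u_i|^{-\beta}\geq w^{-\beta}$ and $\nabla u_i=0$ a.e.\ in
$\{u>0,\ w>0,\ u_i=0\}$.
\end{proof}

Next we prove~\eqref{eq:farina}, with the test functions
of~\cite{farina,dfsv}.

\begin{lem}
\label{lem:farina}
Let $u$ be a stable solution in $\Omega$ and let $1\leq\gamma<\gamma_+$.
Set $W=|u|^{\gamma+1}w^{p-2}$ where $u\neq0$ and $W=0$ elsewhere, and
assume that $W\in L^1_{loc}(\Omega)$. Then
\[
\int_\Omega|u|^{q+\gamma}\eta^2\,dx\leq C\int_\Omega W|\nabla\eta|^2\,dx
\]
for every Lipschitz function $\eta$ with compact support in $\Omega$.
\end{lem}
\begin{proof}
Call $I$ and $E$ the integrals on the left and on the right, and let
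$J=\int|u|^{\gamma-1}w^p\eta^2\,dx$. All three are finite. The function
$v=|u|^{(\gamma+1)/2}\eta$ is Lipschitz, and $\nabla v=0$ a.e.\ in
$\{u=0\}$. Since $\Psi''(\nabla u)[\nabla u]^2=(p-1)w^p$, the triangle
inequality yields
\[
\Bigl(\int\Psi''(\nabla u)[\nabla v]^2\,dx\Bigr)^{1/2}
\leq\frac{\gamma+1}{2}\sqrt{(p-1)J}+C\sqrt E\,.
\]
Thus $v\in X_u$, and stability gives
\begin{equation}
\label{eq:IJ}
qI\leq\frac{(p-1)(\gamma+1)^2}{4}\,J+C\sqrt{JE}+CE\,.
\end{equation}
Testing~\eqref{eq:main} with $|u|^{\gamma-1}u\,\eta^2$, we get
$\gamma J\leq I+2\sqrt{JE}$. Therefore
$-P(\gamma)J\leq C\sqrt{JE}+CE$. As $P(\gamma)<0$, we obtain $J\leq CE$,
and then $I\leq CE$ by~\eqref{eq:IJ}.
\end{proof}

The last preliminary result is the Poho\v{z}aev identity for $C^1$
solutions (see~\cite{dms} for a general version).

\begin{prop}
\label{prop:pohozaev}
Let $u\in L^{q+1}(\R^N)$ be a solution in $\R^N$ which tends to $0$ at
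infinity. Then $\nabla u\in L^p(\R^N)$. If $q\neq p^*-1$, then
$u\equiv0$.
\end{prop}
\begin{proof}
Testing with $\sgn(u)(|u|-\eps)^+$ and letting $\eps\to0$, we find
$\int w^p\,dx=\int|u|^{q+1}\,dx$. Given $h\in C^\infty_c(\R^N;\R^N)$,
let $u^t(x)=u(x+th(x))$. By the convexity of $\Psi$ and the equation,
\[
\int\bigl[\Psi(\nabla u^t)-\Psi(\nabla u)\bigr]\,dx
\geq\int|u|^{q-1}u\,(u^t-u)\,dx\,.
\]
Both sides vanish at $t=0$ and are differentiable there; for the left
hand side this is seen by a change of variables. So the two derivatives
agree:
\[
\int w^{p-2}\,\nabla u\cdot(Dh\,\nabla u)\,dx
=\int\Bigl(\frac{w^p}{p}-\frac{|u|^{q+1}}{q+1}\Bigr)\dvg h\,dx\,.
\]
Take $h(x)=\zeta(x/R)\,x$, where $\zeta\in C^\infty_c(\R^N)$ equals $1$
near $0$, and let $R\to\infty$. We obtain
\[
\Bigl(\frac{N-p}{p}-\frac{N}{q+1}\Bigr)\int|u|^{q+1}\,dx=0\,,
\]
and the first factor vanishes only for $q=p^*-1$.
\end{proof}


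\section{The scale function}
\label{sect:scale}
In this section $u$ is any solution in $B_2$. For $x\in B_1$ we set
$d(x)=1-|x|$ and
\begin{equation}
\label{eq:ell}
\ell(x)=\min\Bigl\{\frac{d(x)}{2}\,,\
\min_{y\in\overline{B_1}}\bigl(|u(y)|^{-1/\alpha}+|x-y|\bigr)\Bigr\}\,.
\end{equation}
The function $\ell$ is positive and $1$-Lipschitz, and
$|u|\leq\ell^{-\alpha}$ in $B_1$. Since $u$ is bounded on
$\overline{B_1}$, the quotient $d/\ell$ is bounded, for the moment by a
constant depending on $u$.

\begin{lem}
\label{lem:scale}
For every $x\in B_1$, the function $u_{x,\ell(x)/2}$ is a solution in
$B_1$ with absolute value at most $1$, and
\begin{equation}
\label{eq:grad}
w\leq C\ell(x)^{-\alpha-1}\qquad\text{in $B_{\ell(x)/4}(x)$}\,.
\end{equation}
Moreover, for every $\nu\geq0$ and every measurable $W\geq0$,
\begin{equation}
\label{eq:fubini}
\int_{B_1}Wd^\nu\,dy\leq C\int_{B_1}\frac{d(x)^\nu}{\ell(x)^N}
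\Bigl(\int_{B_{\ell(x)/4}(x)}W\,dy\Bigr)\,dx\,.
\end{equation}
\end{lem}
\begin{proof}
In $B_{\ell(x)/2}(x)\subseteq B_1$ we have $\ell\geq\ell(x)/2$, hence
$|u|\leq(\ell(x)/2)^{-\alpha}$. This is the first assertion,
and~\eqref{eq:grad} follows from Theorem~\ref{thm:reg}.

If $y\in B_1$ and $|x-y|<\ell(y)/5$, then
$\frac45\ell(y)\leq\ell(x)\leq\frac65\ell(y)$,
$d(x)\geq\frac{9}{10}d(y)$ and $|x-y|<\ell(x)/4$. Therefore
\[
d(y)^\nu\leq C\int_{\{x\in B_1:\ |x-y|<\ell(x)/4\}}
\frac{d(x)^\nu}{\ell(x)^N}\,dx\,.
\]
Multiplying by $W(y)$ and integrating, we get~\eqref{eq:fubini}.
\end{proof}

The pointwise inequality $|u|\leq\ell^{-\alpha}$ can be reversed in an
integral sense, provided that the exponent is large enough.

\begin{prop}
\label{prop:reverse}
If $\mu>N$, then
\[
\int_{B_1}\Bigl(\frac d\ell\Bigr)^\mu dx\leq
C+C\int_{B_1}|u|^{\mu/\alpha}d^\mu\,dx\,.
\]
\end{prop}
\begin{proof}
The set where $\ell=d/2$ contributes at most $2^\mu|B_1|$. Let $x$ be a
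point with $\ell(x)<d(x)/2$, let $y$ realize the inner minimum
in~\eqref{eq:ell}, and put $r=|u(y)|^{-1/\alpha}$. Then
$\ell(x)=r+|x-y|$ and $y\in B_1$. Since
$r\geq\ell(y)\geq\ell(x)-|x-y|=r$, we have $\ell(y)=r$.

By~\eqref{eq:grad} at the point $y$, there is
$\delta=\delta(N,p,q)\in(0,1/4]$ such that $|u|\geq r^{-\alpha}/2$ in
$B_{\delta r}(y)$. For $z$ in this ball we also have
\[
\ell(z)\geq\frac34\,r\,,\qquad
\ell(z)+|x-z|\leq\frac32\,\ell(x)\,,\qquad
d(z)\geq d(x)-\ell(x)\geq\frac{d(x)}{2}\,.
\]
Restricting the following integral to $B_{\delta r}(y)$, we deduce that
\[
\int_{B_1}|u(z)|^{\mu/\alpha}d(z)^\mu\,
\frac{\ell(z)^{\mu-N}}{(\ell(z)+|x-z|)^\mu}\,dz
\geq c\,r^N\,r^{-\mu}\,d(x)^\mu\,\frac{r^{\mu-N}}{\ell(x)^\mu}
=c\Bigl(\frac{d(x)}{\ell(x)}\Bigr)^\mu.
\]
It remains to integrate in $x$, noting that
\[
\int_{\R^N}\frac{\ell(z)^{\mu-N}}{(\ell(z)+|x-z|)^\mu}\,dx
=\int_{\R^N}\frac{dx}{(1+|x|)^\mu}<+\infty\,.\qedhere
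\]
\end{proof}


\section{Proof of the estimates of Section~\ref{sect:estimates}}
\label{sect:proofest}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
By Theorem~\ref{thm:reg} we have $w\leq C$ in $B_{3/4}$, which settles
the case $p\geq2$. Let $3/2<p<2$. Then
\[
2q(p-1)>2(p-1)^2>\frac12>2-p\,,
\]
and hence $(2q+1)(2-p)<2q$. So we can fix $\sigma$, close to $p-1$,
such that
\begin{equation}
\label{eq:sigma}
2-p<\sigma<p-1\,,\qquad
b:=\frac{(2q+1)(2-p)}{\sigma}<\frac{2q}{p-1}\,.
\end{equation}
Put $\beta=\sigma+2-p\in(0,1)$.

Let $\zeta\in C^\infty_c(B_{3/4})$ with $0\leq\zeta\leq1$ and $\zeta=1$
in $B_{1/2}$, and let $0<t\leq1$. Testing~\eqref{eq:main} with
$\min\{u^+,t\}\zeta^2$, we get
\begin{equation}
\label{eq:layer}
\int_{\{0<u<t\}}w^p\zeta^2\,dx\leq Ct\,.
\end{equation}
Consider $\psi=\zeta\min\{(2u/t-1)^+,1\}$. On its support we have
$t/2\leq u\leq1$, so that $u^{q-1}\leq2/t$. Moreover
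\[
|\nabla\psi|^2\leq C+Ct^{-2}\zeta^2w^2\chi_{\{0<u<t\}}
\qquad\text{a.e.}
\]
Since $w^{p+2-\beta}\leq Cw^p$ in $B_{3/4}$, Lemma~\ref{lem:hessian}
and~\eqref{eq:layer} give
\begin{equation}
\label{eq:hess}
\int_{\{w>0\}}w^{2p-4-\sigma}|D^2u|^2\psi^2\,dx\leq\frac Ct\,.
\end{equation}

For $\eps>0$ the function $h_\eps=(\max\{w,\eps\})^{-\sigma}$ is locally
Lipschitz in $\{u>0\}$. Let $Y=\int h_\eps\psi^2\,dx<+\infty$. We
test~\eqref{eq:main} with $h_\eps\psi^2$, and use the Cauchy--Schwarz
inequality together with~\eqref{eq:hess}:
\begin{align*}
\Bigl(\frac t2\Bigr)^qY
&\leq2\int w^{p-1-\sigma}\psi|\nabla\psi|\,dx
+\sigma\int_{\{w>\eps\}}w^{p-2-\sigma}|D^2u|\,\psi^2\,dx\\
&\leq\frac Ct+C\Bigl(\frac Yt\Bigr)^{1/2}.
\end{align*}
Hence $Y\leq Ct^{-2q-1}$. Letting $\eps\to0$, and arguing in the same
way with $-u$, we obtain
\[
\int_{B_{1/2}\cap\{|u|\geq t\}}w^{-\sigma}\,dx\leq Ct^{-2q-1}\,.
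\]
In particular $w>0$ a.e.\ in this set. By H\"older's inequality,
\[
\int_{B_{1/2}\cap\{|u|\geq t\}}w^{p-2}\,dx\leq Ct^{-b}\,.
\]
Splitting $\{u\neq0\}$ into the sets $\{2^{-j-1}<|u|\leq2^{-j}\}$, we
see that the integral in the statement is at most
$C\sum_{j\geq0}2^{-j(\frac{2q}{p-1}-b)}$. This series converges
by~\eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
After rescaling, we may assume that $u$ is stable in $B_2$, and we have
to bound $|u(0)|$ and $w(0)$. By Lemma~\ref{lem:exponents} we can choose
$\gamma$ with
\[
\max\Bigl\{\gamma_0\,,\ \frac{2q}{p-1}-1\Bigr\}<\gamma<\gamma_+\,.
\]
Then $\gamma>1$ and $\mu:=\alpha(q+\gamma)>N\geq2$. Let $W$ be as in
Lemma~\ref{lem:farina}, and observe that
\[
\alpha(\gamma+1)+(\alpha+1)(p-2)=\mu-2\,.
\]
Since $\gamma+1>\frac{2q}{p-1}$, Theorem~\ref{thm:weight} applied to
$u_{x,r}$ shows that
\begin{equation}
\label{eq:Wlocal}
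\int_{B_{r/2}(x)}W\,dy\leq Cr^{N-\mu+2}
\quad\text{whenever $|u|\leq r^{-\alpha}$ in $B_r(x)\subseteq B_2$}\,.
\end{equation}
At each point this applies for small $r$, so that $W\in L^1_{loc}(B_2)$.

Let $d$ and $\ell$ be as in Section~\ref{sect:scale}. By
Lemma~\ref{lem:scale}, we may take $r=\ell(x)/2$ in~\eqref{eq:Wlocal}.
We apply Lemma~\ref{lem:farina} with $\eta=d^{\mu/2}$, extended by $0$
outside $B_1$, and then~\eqref{eq:fubini} with $\nu=\mu-2$. This gives
\[
\int_{B_1}|u|^{q+\gamma}d^\mu\,dx\leq C\int_{B_1}Wd^{\mu-2}\,dx
\leq C\int_{B_1}\Bigl(\frac d\ell\Bigr)^{\mu-2}dx\,.
\]
The number $\Lambda=\int_{B_1}(d/\ell)^\mu\,dx$ is finite. By
Proposition~\ref{prop:reverse} and H\"older's inequality,
\[
\Lambda\leq C+C\Lambda^{1-2/\mu}\,,
\]
so that $\Lambda\leq C$. On the other hand, in $B_{\ell(0)/2}$ we have
$d\geq3/4$ and $\ell\leq\frac32\ell(0)$, whence
$\Lambda\geq c\,\ell(0)^{N-\mu}$. As $\mu>N$, we conclude that
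$\ell(0)\geq c$. The assertion now follows from
$|u(0)|\leq\ell(0)^{-\alpha}$ and from~\eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrability}]
Let $\mathcal H$ be the set of the continuous, piecewise $C^1$ functions
on $[0,+\infty)$ with compact support in $(0,+\infty)$. For
$H\in\mathcal H$ put $K(s)=\int_0^sH'(t)^2\,dt$. Since $u$ tends to $0$
at infinity, $H(|u|)$ and $\sgn(u)K(|u|)$ are Lipschitz with compact
support. Testing~\eqref{eq:main} with the second function, we get
\begin{equation}
\label{eq:HK}
\begin{split}
\int\Psi''(\nabla u)\bigl[\nabla H(|u|)\bigr]^2\,dx
&=(p-1)\int H'(|u|)^2w^p\,dx\\
&=(p-1)\int|u|^qK(|u|)\,dx\,.
\end{split}
\end{equation}
In particular $H(|u|)\in X_u$.

There is $t_0>0$ such that $Q_u(H(|u|))\geq0$ for every $H\in\mathcal H$
supported in $(0,2t_0)$. Otherwise we could choose inductively functions
$H_j\in\mathcal H$ with disjoint supports and $Q_u(H_j(|u|))<0$, and the
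Morse index would be infinite.

For $0<\tau<t_0$ define
\[
H(s)=
\begin{cases}
\tau^{\frac{1-\gamma}{2}}s^{\frac{\gamma+1}{2}}
&\text{if $0\leq s\leq\tau$}\,,\\
s&\text{if $\tau\leq s\leq t_0$}\,,\\
(2t_0-s)^+&\text{if $s\geq t_0$}\,,
\end{cases}
\]
and let again $K(s)=\int_0^sH'(t)^2\,dt$. The number
$k=\frac{(\gamma+1)^2}{4\gamma}$ satisfies $1\leq k<\frac{q}{p-1}$,
because $P(\gamma)<0$. We have $sK(s)=kH(s)^2$ on $[0,\tau]$ and
$K(s)=k\tau+s-\tau\leq ks$ on $[\tau,t_0]$. Thus
\[
sK(s)\leq kH(s)^2\quad\text{for $s\leq t_0$}\,,\qquad
K(s)\leq(k+1)t_0\quad\text{for all $s$}\,.
\]
For $\eps>0$ the function $(H-\eps)^+$ belongs to $\mathcal H$ and is
supported in $(0,2t_0)$, and its derivative is bounded by $|H'|$ in
absolute value. We apply~\eqref{eq:HK} to it and let $\eps\to0$.
Writing $I_\tau=\int_{\{0<|u|\leq t_0\}}|u|^{q-1}H(|u|)^2\,dx$, we find
\[
qI_\tau\leq(p-1)\int|u|^qK(|u|)\,dx
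\leq(p-1)kI_\tau+(p-1)(k+1)t_0\int_{\{|u|>t_0\}}|u|^q\,dx\,.
\]
The last integral is finite, and so is
$I_\tau\leq\tau^{1-\gamma}\int|u|^{q+\gamma}\,dx$. Since $(p-1)k<q$, it
follows that $I_\tau$ is bounded independently of $\tau$. As
$I_\tau\geq\int_{\{\tau\leq|u|\leq t_0\}}|u|^{q+1}\,dx$, we conclude by
letting $\tau\to0$.
\end{proof}


\section{Proof of the main theorems}
\label{sect:proofs}
We begin with the periodic solution. Let $g(s)=|s|^{q-1}s$ and let
$U:[0,L]\to[-1,1]$ be the decreasing bijection defined by
\[
t=\int_{U(t)}^1
\Bigl[\frac{p\,(1-|s|^{q+1})}{(p-1)(q+1)}\Bigr]^{-1/p}ds\,.
\]
Here $L<+\infty$, because $p>1$. Extend $U$ to an even $2L$-periodic
function. Then $U\in C^1(\R)$, and $U'$ vanishes exactly on $L\Z$.
Outside $L\Z$, the function $U$ is of class $C^2$ and
\begin{equation}
\label{eq:ode}
-\bigl(|U'|^{p-2}U'\bigr)'=g(U)\,.
\end{equation}
By continuity \eqref{eq:ode} holds on $\R$, so that $u(x)=U(x_1)$
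solves~\eqref{eq:main}. The zeros of $U$ are simple, hence
$g'(U)=q|U|^{q-1}\in L^1_{loc}(\R)$. We write $x=(x_1,x')$ and denote by
$\nabla'$ the gradient with respect to $x'$.

\begin{prop}
\label{prop:periodic}
Let $1<p\leq3/2$ and $u(x)=U(x_1)$. Let $v\in W^{1,2}(\R^N)$ have
compact support, and assume that
$\Psi''(\nabla u)[\nabla v]^2\in L^1(\R^N)$. Then
\[
\int\Psi''(\nabla u)[\nabla v]^2\,dx-\int g'(u)v^2\,dx
\geq\int|U'(x_1)|^{p-2}|\nabla'v|^2\,dx\,.
\]
The right hand side is positive unless $v=0$.
\end{prop}
\begin{proof}
Let $a=(p-1)|U'|^{p-2}$. Almost everywhere we have
\begin{equation}
\label{eq:split}
\Psi''(\nabla u)[\nabla v]^2
=a(x_1)(\partial_1v)^2+|U'(x_1)|^{p-2}|\nabla'v|^2\,.
\end{equation}
Since $v$ has compact support and $N\geq2$, Poincar\'e's inequality in
the variable $x'$ gives the last assertion, and also
\begin{equation}
\label{eq:slices}
\int_\R a(t)\,\|v(t,\cdot)\|_{L^2(\R^{N-1})}^2\,dt<+\infty\,.
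\end{equation}
From~\eqref{eq:ode} we get $|U'(t)|^{p-1}\leq|t-jL|$ for all $j\in\Z$,
so that
\[
a(t)\geq(p-1)\,|t-jL|^{-\frac{2-p}{p-1}}\,.
\]
As $p\leq3/2$, we have $\frac{2-p}{p-1}\geq1$, and $a$ is not integrable
near $jL$. The map $t\mapsto v(t,\cdot)$ is continuous with values in
$L^2(\R^{N-1})$. Hence~\eqref{eq:slices} forces $v(jL,\cdot)=0$ for
every $j$.

By~\eqref{eq:split}, Fubini's theorem and the symmetries of $U$, it is
now enough to prove that
\begin{equation}
\label{eq:1d}
\int_0^Lg'(U)\,y^2\,dt\leq\int_0^La\,(y')^2\,dt
\end{equation}
for all $y\in W^{1,2}_0(0,L)$ such that the right hand side is finite.
In $(0,L)$ the function $z=-U'$ is positive and satisfies $az'=g(U)$.
Hence $az'$ is locally absolutely continuous, with $(az')'=-g'(U)z$.
This gives Picone's identity
\[
a\,(y')^2-g'(U)\,y^2=a\Bigl(y'-\frac{z'}{z}\,y\Bigr)^2
+\Bigl(\frac{g(U)\,y^2}{z}\Bigr)'.
\]
For small $t$ we have $g(U)\geq1/2$ on $[0,t]$, so that $1/a\leq2z'$
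there and
\[
y(t)^2\leq\int_0^t\frac{ds}{a}\,\int_0^ta\,(y')^2\,ds
\leq2z(t)\int_0^ta\,(y')^2\,ds\,.
\]
Thus $y^2/z\to0$ as $t\to0$, and in the same way as $t\to L$.
Integrating Picone's identity, we obtain~\eqref{eq:1d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Stability follows from Proposition~\ref{prop:periodic}. Since $f_\Omega$
is not twice differentiable at $u$, local minimality needs a separate
argument. We use the lower semicontinuity of the second variation, as
in~\cite[Section~4]{cdv}.

Suppose that there are Lipschitz functions $v_k\neq0$, vanishing outside
$\Omega$, with $\|v_k\|_{W^{1,\infty}}\to0$ and
$f_\Omega(u+v_k)\leq f_\Omega(u)$. Let $t_k=\|\nabla v_k\|_2$ and
$y_k=v_k/t_k$. Along a subsequence, $y_k\to y$ weakly in
$W^{1,2}(\R^N)$ and strongly in $L^2(\R^N)$, and $y$ has compact
support. With $G(s)=|s|^{q+1}/(q+1)$, set
\begin{align*}
A_k&=t_k^{-2}\int_\Omega\bigl[\Psi(\nabla u+\nabla v_k)-\Psi(\nabla u)
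-\nabla\Psi(\nabla u)\cdot\nabla v_k\bigr]\,dx\,,\\
R_k&=t_k^{-2}\int_\Omega\bigl[G(u+v_k)-G(u)-g(u)v_k\bigr]\,dx\,.
\end{align*}
Since $u$ is a solution, we have $A_k\leq R_k$.

For bounded $s\neq0$ and $h$ we have
$|g(s+h)-g(s)|\leq C(1+|s|^{q-1})|h|$. So we can write
$R_k=\int_\Omega b_ky_k^2\,dx$, where $0\leq b_k\leq C(1+|u|^{q-1})$ and
$b_k\to\frac12g'(u)$ a.e. Moreover,
\[
\sup_t\|(y_k-y)(t,\cdot)\|_{L^2(\R^{N-1})}^2
\leq2\|y_k-y\|_2\,\|\partial_1(y_k-y)\|_2\to0\,.
\]
Since $|U|^{q-1}\in L^1_{loc}(\R)$, it follows that
$R_k\to\frac12\int g'(u)y^2\,dx<+\infty$.

The integrand of $A_k$ is nonnegative. On the set $\{w>\eps\}$ we can
use Taylor's formula, with a uniformly small remainder, and the weak
lower semicontinuity of nonnegative quadratic forms. Letting
$\eps\to0$, and recalling that $w>0$ a.e., we find
\[
\frac12\int\Psi''(\nabla u)[\nabla y]^2\,dx\leq\liminf_kA_k
\leq\frac12\int g'(u)y^2\,dx\,.
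\]
By Proposition~\ref{prop:periodic} we have $y=0$, so that $A_k\to0$.
But $\Psi$ is uniformly convex on bounded sets, because $p<2$. Hence
$A_k\geq c\|\nabla y_k\|_2^2=c>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $p>3/2$ and $q<q_c$, every stable solution in $\R^N$ vanishes, as we
see by letting $R\to\infty$ in Theorem~\ref{thm:universal}. If
$p\leq3/2$, a nontrivial stable solution is given by
Theorem~\ref{thm:periodic}.

Finally, let $q\geq q_c$, that is, $\gamma_0\geq\gamma_+$. By Schauder's
fixed point theorem, the system
\[
u(r)=1-\int_0^rF(s)^{\frac{1}{p-1}}\,ds\,,\qquad
F(r)=r^{1-N}\int_0^rs^{N-1}u(s)^q\,ds
\]
has a positive solution for small $r$. We extend it to the maximal
interval $[0,R)$ on which $u>0$. This gives a radial solution
of~\eqref{eq:main} in $B_R$, smooth for $r>0$. The positive functions
$X=-ru'/u$ and $Y=ru^q/F$ tend to $0$ and $N$, respectively, as
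$r\to0$. In terms of $\xi=\alpha-X$ and $\eta=Y-\alpha\gamma_0$, a
direct computation gives the system
\[
r\xi'=X\Bigl(\xi-\frac{\eta}{p-1}\Bigr)\,,\qquad r\eta'=Y(q\xi-\eta)\,,
\]
which is autonomous in the variable $\log r$. As $r\to0$, we have
$(\xi,\eta)\to(\alpha,q\alpha)$.

Let $\kappa=(p-1)(\gamma_0+1)/2$. By Lemma~\ref{lem:exponents}$(a)$ we
have $\kappa>q>p-1$, so the trajectory starts in the sector
$\{0<\eta<\kappa\xi\}$. We claim that it stays there. It cannot reach
the vertex, which is an equilibrium. On the side $\eta=0$, $\xi>0$ we
have $\eta'>0$. On the side $\eta=\kappa\xi>0$ we have $X<\alpha$ and
$Y>\alpha\gamma_0$, whence
\begin{align*}
r(\kappa\xi-\eta)'
&=\xi\Bigl[\kappa X\Bigl(1-\frac{\kappa}{p-1}\Bigr)+Y(\kappa-q)\Bigr]\\
&>\alpha\xi\Bigl[\kappa-\frac{\kappa^2}{p-1}+\gamma_0(\kappa-q)\Bigr]
=\frac{\alpha\xi}{4}\,P(\gamma_0)\geq0\,.
\end{align*}
This proves the claim. Therefore $z=\alpha u+ru'=\xi u$ is positive. So
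$r^\alpha u$ is increasing, and $R=+\infty$.

The function $z$ is the derivative of $u_{0,s}$ with respect to $s$ at
$s=1$, so it solves the linearized equation in $\R^N\setminus\{0\}$. For
$v\in X_u$, Picone's identity gives there
\[
\Psi''(\nabla u)[\nabla v]^2-qu^{q-1}v^2\geq
\dvg\Bigl(\frac{v^2}{z}\,\Psi''(\nabla u)\nabla z\Bigr)\,.
\]
As $r\to0$, we have $z\to\alpha$ and
\[
|\Psi''(\nabla u)\nabla z|=|(p-1)(\alpha+1)F+rF'|\to0\,.
\]
Integrating over $\R^N\setminus B_r$ and letting $r\to0$, we get
$Q_u(v)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
A solution of finite Morse index is stable outside a compact set.
Otherwise there would be infinitely many functions in $X_u$ with
disjoint supports and $Q_u<0$. Also, $q<p^*-1$ implies $q<q_c$, by
Lemma~\ref{lem:exponents}. Thus, in both cases,
Theorem~\ref{thm:universal} applies in $B_{|x|/2}(x)$ for large $|x|$,
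and gives $|u(x)|\leq C|x|^{-\alpha}$. Hence $u$ tends to $0$ at
infinity, and
\[
\int_{\R^N}|u|^{q+\gamma}\,dx<+\infty
\qquad\text{for every $\gamma>\gamma_0$}\,.
\]
In case $(a)$ we have $\gamma_0<1$, so that $u\in L^{q+1}(\R^N)$. In
case $(b)$ we choose $\gamma$ with $\max\{1,\gamma_0\}<\gamma<\gamma_+$,
and Theorem~\ref{thm:integrability} gives again $u\in L^{q+1}(\R^N)$.
Both assertions now follow from Proposition~\ref{prop:pohozaev}.
\end{proof}


\end{document}
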